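\documentclass{llncs}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathop{\bf E\/}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nq}{N_{\rm qf}}
\newcommand{\Nm}{N_{\rm mv}}

\begin{document}

\title{Exact query complexity for estimating the trace of a matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study how many queries a randomized algorithm needs to estimate the trace of an unknown symmetric $n\times n$ matrix $A$. For queries $x\mapsto x^TAx$ and large $n$, Wimmer, Wu and Zhang answered this up to constant factors. We prove the following, with optimality always taken over all adaptive and nonlinear estimators.
\begin{enumerate}
\item We find the \emph{exact} minimax mean squared error, relative to $\|A\|_F^2$, for every dimension and every number of queries.
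\item We consider $(1\pm\eps)$-approximation of the trace of a positive semidefinite matrix with failure probability $\delta\le 1/100$.
\begin{enumerate}
\item For queries $x^TAx$ we find the \emph{exact} number of queries needed, for every $n$ and $\eps$, together with an optimal estimator.
\item For queries $Ax$ and $\eps\le1/2$ we show that the number needed is
\[
\Theta\Big(\min\Big\{n,\ \frac{\sqrt{\log(1/\delta)}}{\eps}+\frac{\log(1/\delta)}{\log\log(1/\delta)}\Big\}\Big).
\]
\end{enumerate}
\end{enumerate}
The last result improves the upper bound known for Hutch++ and closes the gap left by Jiang, Pham, Woodruff and Zhang (NeurIPS 2021).
\end{abstract}

\section{Introduction}

Let $A$ be a real symmetric $n\times n$ matrix that is available only through an oracle. The goal is to estimate
\[
\trace(A)=\sum_{i=1}^n A_{ii}
\]
with few calls to the oracle. A \emph{quadratic form query} $x\in\R^n$ returns $f_A(x)=x^TAx$, and the stronger \emph{matrix-vector query} returns $Ax$. The problem arises when $A$ is a function of another large matrix, as in computing log-determinants or counting triangles. An estimator is usually judged by its variance or, for positive semidefinite (PSD) $A$, by the probability $\delta$ that its relative error exceeds $\eps$. Throughout, logarithms are natural and $L=\log(1/\delta)$.

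The classical method averages $f_A$ over independent random vectors~\cite{Hut89}, and $O(L/\eps^2)$ vectors suffice~\cite{AT11,RA15}. Wimmer, Wu and Zhang~\cite{WWZ14} proved that every estimator needs $\Omega(L/\eps^2)$ quadratic form queries. Their proof replaces the sphere by a Gaussian, and applies when $n$ is large in terms of $\eps$ and $\delta$. They also proved that variance $\eps$ costs $\Omega(1/\eps)$ queries, and that random orthogonal queries have the least variance among unbiased estimators that are linear and nonadaptive.

Exact tail results are known for restricted problems. For the Gaussian estimator, the spectra with the worst tails are studied in~\cite{SB03,RS15,Hal24}, using the independence of the terms in a weighted sum of $\chi^2$ variables. For Johnson--Lindenstrauss maps, Naor~\cite{Nao18} and Skorski~\cite{Sko21} showed that a scaled random projection is optimal, with a failure probability given by a Beta distribution. In the language of traces, this treats rank one matrices and linear nonadaptive estimators with nonnegative weights.

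Most later work concerns matrix-vector queries. Hutch++~\cite{MMMW21} uses $O(\sqrt L/\eps+L)$ of them, which to our knowledge is still the best upper bound; see also~\cite[Fact 13.8]{Epp25}. Jiang, Pham, Woodruff and Zhang~\cite{JPWZ21} achieved this bound nonadaptively, and proved that nonadaptive estimators need $\Omega(\sqrt L/\eps+L/\log L)$ queries. For adaptive estimators, the term $\sqrt L/\eps$ is known to be necessary when $\eps=O(L^{-1/2})$~\cite{JPWZ21,WZZ22}. Woodruff, Zhang and Zhang~\cite{WZZ22} obtained an adaptive version of the second term, for error measured in nuclear norm, when the queries have a bounded number of bits. They also showed that the classical method has the optimal order for error measured in Frobenius norm.

This leaves several questions. Can adaptivity or nonlinearity save a constant fraction of the quadratic form queries, or even a single one? What is the complexity in a given dimension $n$? For matrix-vector queries, is the additive term $L$, or $L/\log L$, or can adaptive real queries remove it? Informally, our answers are these.
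\begin{enumerate}
\item A rescaled sum of random orthogonal queries has the least worst-case mean squared error among all estimators, even those that use matrix-vector queries.
\item For multiplicative approximation with confidence at least $99\%$:
\begin{enumerate}
\item another rescaling of the same sum is exactly optimal for quadratic form queries, in every dimension;
\item for matrix-vector queries the additive term is $L/\log L$, with or without adaptivity.
\end{enumerate}
\end{enumerate}

\subsection{Problem Definitions}

\begin{definition}[trace estimator]
A $k$-query estimator $h$ draws a random seed, makes at most $k$ queries, and outputs a real number $h(A)$. Each query, and the output, is a measurable function of the seed and the earlier answers. The estimator is \emph{nonadaptive} if the queries depend only on the seed. It is \emph{unbiased} if $\E h(A)=\trace(A)$ for all symmetric $A$.
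\end{definition}

\begin{definition}[variance]
The variance, or worst-case mean squared error, of $h$ is
\[
\Var(h)=\sup_{A\neq0}\frac{\E[(h(A)-\trace(A))^2]}{\|A\|_F^2}.
\]
\end{definition}

In~\cite{WWZ14} the supremum is taken over $\|A\|_F=1$. The two definitions agree for estimators that commute with scaling of $A$, including all linear ones. We use the scale-free form so that a nonlinear estimator is not told $\|A\|_F$ in advance.

\begin{definition}[$(\eps,\delta)$-estimator]
We say that $h$ \emph{fails} on $A$ if $|h(A)-\trace(A)|>\eps\trace(A)$. It is an $(\eps,\delta)$-estimator if it fails with probability at most $\delta$ on each PSD $n\times n$ matrix. The least number of queries of such an estimator is denoted $\Nq(n,\eps,\delta)$ for quadratic form queries and $\Nm(n,\eps,\delta)$ for matrix-vector queries.
\end{definition}

For $\eps<1$ and $\delta<1/2$ we have $1\le\Nm\le\Nq\le n$.

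\subsection{Main Results}

Let $1\le k<n$, let $x_1,\ldots,x_k$ be random orthogonal unit vectors (Definition~\ref{def:random}), and put
\[
Q=\sum_{i=1}^k f_A(x_i).
\]

\begin{theorem}\label{thm:var}
Let $v=\frac{2n(n-k)}{k(n-1)(n+2)}$. The following hold for either type of query.
\begin{enumerate}
\item[(a)] The minimum of $\Var(h)$ over all unbiased $k$-query estimators is $v$. It is attained by $\frac nkQ$.
\item[(b)] The minimum over all $k$-query estimators is $(v^{-1/2}+n^{-1/2})^{-2}$. It is attained by $\frac{\sqrt n}{\sqrt n+\sqrt v}\cdot\frac nkQ$.
\end{enumerate}
\end{theorem}

Our main theorem replaces the bound $\Omega(L/\eps^2)$ of~\cite{WWZ14} by an equality. Let $B\sim\mathrm{Beta}(\frac k2,\frac{n-k}2)$ and define
\begin{equation}\label{eq:p}
p(n,k,\eps)=\min_{a>0}\ \Pr\big[B\notin[(1-\eps)a,(1+\eps)a]\big].
\end{equation}
The probability is continuous in $a$ and tends to $1$ as $a\to0$ or $a\to\infty$, so a minimizer $a_*$ exists. Set $p(n,n,\eps)=0$.

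\begin{theorem}\label{thm:exact}
Let $1\le k<n$ and $0<\eps<1$.
\begin{enumerate}
\item[(a)] For any estimator making at most $k$ quadratic form queries, the supremum of its failure probability over rank one PSD matrices is at least $p(n,k,\eps)$.
\item[(b)] If $p(n,k,\eps)\le1/100$, then the estimator $Q/a_*$ fails with probability at most $p(n,k,\eps)$ on every PSD matrix.
\end{enumerate}
Consequently, for all $n$, all $0<\eps<1$ and all $0<\delta\le1/100$,
\[
\Nq(n,\eps,\delta)=\min\{k\in\{1,\ldots,n\}:\ p(n,k,\eps)\le\delta\}.
\]
\end{theorem}

The number~\eqref{eq:p} is the optimal Johnson--Lindenstrauss failure probability of~\cite{Sko21}. So estimating the trace of an arbitrary PSD matrix by an arbitrary algorithm costs exactly as much as preserving the length of one vector by a linear map. The formula also gives the leading constant and the dependence on $n$. Let $\Phi$ be the standard normal distribution function.

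\begin{corollary}\label{cor:asym}
Fix $0<\delta\le1/100$ and let $z=\Phi^{-1}(1-\delta/2)$. As $\eps\to0$, uniformly in $n$,
\[
\Nq(n,\eps,\delta)=(1+o(1))\Big(\frac1n+\frac{\eps^2}{2z^2}\Big)^{-1}.
\]
\end{corollary}

\begin{theorem}\label{thm:mv}
For all $n$, all $0<\eps\le1/2$ and all $0<\delta\le1/100$,
\[
\Nm(n,\eps,\delta)=\Theta\Big(\min\Big\{n,\ \frac{\sqrt L}{\eps}+\frac{L}{\log L}\Big\}\Big),
\]
with absolute implied constants. A nonadaptive estimator achieves the upper bound.
\end{theorem}

We have not optimized the constant $1/100$, but Theorem~\ref{thm:exact}(b) needs some such hypothesis. For $n=3$, $k=1$ and $\eps<1/2$, the optimal interval in~\eqref{eq:p} is $[\frac{1-\eps}{1+\eps},1]$, and $Q/a_*$ always fails on the identity matrix.

\subsection{Proof Techniques Overview}

For the exact lower bounds we choose a random matrix for which every adaptive strategy learns the same amount. For Theorem~\ref{thm:var} it is a Gaussian matrix whose trace has a tuned variance. For Theorem~\ref{thm:exact}(a) we keep the rank one matrices and the strong queries of~\cite{WWZ14}. We replace their two possible scales by a continuum of scales and make no Gaussian approximation.

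The main step is Theorem~\ref{thm:exact}(b), where we must show that rank one matrices are the worst case for the tails of $Q$. Jensen's inequality shows this for convex functions of $Q$, but passing from convex functions to tail probabilities loses a factor. We write the tail probability as the difference of two truncated means. An integration by parts formula bounds the first from above. Conditioning on the top eigendirection bounds the second from below. Both bounds are equalities at rank one, and in the tails the gain in the first exceeds the loss in the second.

For the upper bound in Theorem~\ref{thm:mv}, we show that a low rank approximation from $O(b)$ queries is good enough except with probability $e^{-\Omega(b\log b)}$, where earlier analyses of trace estimators use $e^{-\Omega(b)}$. This is possible because the residual may be allowed a few eigenvalues far above $\trace(A)/b$. For the lower bound we add a PSD matrix on the subspace that the estimator did not query, and compute the cost of this change of measure exactly.

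\subsection{Organization}

Section~\ref{sec:pre} collects known facts, and Section~\ref{sec:cond} deals with adaptivity. Theorem~\ref{thm:var} is proved in Section~\ref{sec:var}, Theorem~\ref{thm:exact} and its corollary in Sections~\ref{sec:qlb} and~\ref{sec:qub}, and Theorem~\ref{thm:mv} in Sections~\ref{sec:mub} and~\ref{sec:mlb}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ for the Euclidean and operator norms, and $\langle M,M'\rangle=\trace(MM')$ for symmetric matrices.

\begin{definition}[random vectors, projections and matrices]\label{def:random}
\begin{itemize}
\item A \emph{Gaussian vector} in $\R^n$ has independent $N(0,1)$ coordinates.
\item \emph{Random orthogonal unit vectors} $x_1,\ldots,x_k$ are the first $k$ columns of a Haar orthogonal matrix. We call $P=\sum_ix_ix_i^T$ a \emph{random projection} of rank $k$.
\item A \emph{Gaussian symmetric matrix} is $W=(Z+Z^T)/2$, where $Z$ has independent $N(0,1)$ entries. Its law is the standard normal law for $\langle\cdot,\cdot\rangle$.
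\end{itemize}
\end{definition}

Thus $Q=\trace(PA)$. Each diagonal entry of $P$ has the law of $B$, and $I-P$ is a random projection of rank $n-k$.

For an $m\times m$ matrix $Z$ as above, $\Pr[\|Z\|>2\sqrt m+t]\le e^{-t^2/2}$~\cite[Theorem II.13]{DS01}. Hence for $m\ge2$,
\begin{equation}\label{eq:goe}
\Pr[\|W\|>5\sqrt m]\le1/100.
\end{equation}

We use two further results. The first is~\cite[Lemma 1]{LM00}.

\begin{proposition}\label{prop:lm}
If $M$ is PSD, $g$ is a Gaussian vector and $t>0$, then each of the events
\[
g^TMg>\trace(M)+2\|M\|_F\sqrt t+2\|M\|t,\qquad g^TMg<\trace(M)-2\|M\|_F\sqrt t
\]
has probability at most $e^{-t}$.
\end{proposition}

The second is~\cite[Theorem 10.8]{HMT11} with target rank and oversampling both equal to $b$, combined with $\sigma_{b+1}(M)\le\|M\|_F/\sqrt b$.

\begin{proposition}\label{prop:hmt}
There is an absolute constant $C_0$ with the following property. Let $M$ be $n\times n$, let $4\le b\le n/2$, and let $\Pi$ be the orthogonal projection onto the span of $Mg_1,\ldots,Mg_{2b}$, where the $g_i$ are independent Gaussian vectors. Then for $t,u\ge1$,
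\[
\Pr\Big[\|(I-\Pi)M\|>C_0\,t\Big(1+\frac u{\sqrt b}\Big)\frac{\|M\|_F}{\sqrt b}\Big]\le C_0t^{-b}+e^{-u^2/2}.
\]
\end{proposition}

\section{Conditioning on adaptive queries}\label{sec:cond}

In this section the seed is fixed. Whenever the answer is linear in the query, we may assume that the estimator makes exactly $k$ queries and that they are orthonormal. Indeed, the answer along the span of the earlier queries is already known, and extra queries can be ignored. We make this assumption in all lower bounds. The following fact is standard; see~\cite{TWW88}, and~\cite{SER18,WZZ22} for matrix-vector queries.

\begin{lemma}\label{lem:cond}
Let $X$ have a possibly degenerate multivariate normal law. Let $\ell_1,\ldots,\ell_q$ be linear functionals, with $\ell_j$ determined by $\ell_1(X),\ldots,\ell_{j-1}(X)$. The law of $X$ given the $q$ values is the normal law obtained by treating the realized functionals as fixed in advance.
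\end{lemma}

\begin{proof}
Use induction. Given the first $j-1$ values, $X$ has the stated normal law and $\ell_j$ is fixed. Conditioning this law on $\ell_j(X)$ is the same as conditioning the original law on all $j$ linear equations. \qed
\end{proof}

Now run a matrix-vector estimator on $A=A_0+W$, where $A_0$ is fixed and $W$ is a Gaussian symmetric matrix. Let $R$ be the projection onto the orthogonal complement of its queries. The answers determine $R$ and $W-RWR$. By Lemma~\ref{lem:cond}, given the answers, $RWR$ is a Gaussian symmetric matrix on the range of $R$. For symmetric $M$ write
\[
M'=RMR,\qquad M''=M-M',\qquad \Lambda(M)=\exp\big(\langle M,W\rangle-\tfrac12\|M\|_F^2\big).
\]
The estimator makes the same queries and gives the same output on $A+M'$ as on $A$, because $M'$ annihilates every query.

\begin{lemma}\label{lem:shift}
For every fixed symmetric $M$ and every measurable set $\mathcal F$ of matrices,
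\[
\Pr[A+M\in\mathcal F]=\E\big[\Lambda(M'')\,\one\{A+M'\in\mathcal F\}\big].
\]
\end{lemma}

\begin{proof}
By the formula for the normal density, the left side is $\E[\Lambda(M)\one\{A\in\mathcal F\}]$. Since $\langle M',M''\rangle=0$, we have $\Lambda(M)=\Lambda(M'')\Lambda(M')$. Given the answers, $M'$ and $\Lambda(M'')$ are fixed, and weighting by $\Lambda(M')$ shifts the Gaussian block $RWR$ by $M'$. \qed
\end{proof}

\section{Optimal variance among all estimators}\label{sec:var}

Write $A^\circ=A-\frac{\trace(A)}nI$. Put $d=(n-1)(n+2)/2$ and $s=n(n-k)/k$, so that $v=s/d$. For a Gaussian symmetric matrix $W$ we have $\E\|W^\circ\|_F^2=d$. Theorem~\ref{thm:var} rests on two lemmas.

\begin{lemma}\label{lem:varQ}
The estimator $\frac nkQ$ is unbiased, and its variance on $A$ is $v\|A^\circ\|_F^2$.
\end{lemma}

\begin{proof}
It is unbiased since $\E P=\frac knI$. Its variance $\E[(\frac nk\langle P,A^\circ\rangle)^2]$ is a symmetric quadratic form in the eigenvalues of $A^\circ$. These sum to zero, so the variance is $v'\|A^\circ\|_F^2$ for a constant $v'$. For fixed $P$, the variable $\frac nk\langle P,W^\circ\rangle$ has variance $\frac{n^2}{k^2}\|P^\circ\|_F^2=s$. Averaging over $A=W$ therefore gives $v'd=s$. \qed
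\end{proof}

\begin{lemma}\label{lem:post}
Let $A=W^\circ+\frac TnI$, where $T\sim N(0,\tau)$ is independent of $W$. Given the seed and the answers to $k$ adaptive orthonormal matrix-vector queries, $T=\trace(A)$ has conditional variance $\tau s/(\tau+s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cond} and rotation invariance, it suffices to treat the queries $e_1,\ldots,e_k$. Their answers are equivalent to three pieces of data: the off-diagonal entries of the first $k$ columns, the differences $A_{ii}-A_{jj}$ for $i,j\le k$, and $Y=\frac nk\sum_{i\le k}A_{ii}$. The first two are uncorrelated with $(T,Y)$, hence independent of it. Finally, $Y-T\sim N(0,s)$ is independent of $T$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:var}]
By Lemma~\ref{lem:varQ}, the estimator $c\frac nkQ$ has mean squared error $c^2v\|A^\circ\|_F^2+(1-c)^2\trace(A)^2$. Since $\|A\|_F^2=\|A^\circ\|_F^2+\trace(A)^2/n$, we get
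\[
\Var\big(c\tfrac nkQ\big)=\max\{c^2v,\ (1-c)^2n\}.
\]
This gives both upper bounds.

For the lower bounds, let $h$ use matrix-vector queries and have $\Var(h)<\infty$. For $A$ as in Lemma~\ref{lem:post},
\begin{equation}\label{eq:bayes}
\Var(h)\Big(d+\frac\tau n\Big)\ge\E[(h-T)^2]\ge\frac{\tau s}{\tau+s}.
\end{equation}
Taking $\tau=\sqrt{sdn}$ proves (b).

Suppose that $h$ is unbiased, and let $\widehat T$ be the conditional mean of $T$. Then $\tau=\E[hT]=\E[h\widehat T]$ and $\E[\widehat T^2]=\tau^2/(\tau+s)$. Cauchy--Schwarz gives $\E[h^2]\ge\tau+s$, so $\E[(h-T)^2]=\E[h^2]-\tau\ge s$. Letting $\tau\to0$ in the first inequality of~\eqref{eq:bayes} proves (a). \qed
\end{proof}

\section{Every estimator fails with probability at least $p(n,k,\eps)$}\label{sec:qlb}

We prove Theorem~\ref{thm:exact}(a). Let $A=e^\xi uu^T$, where $u$ is a uniform unit vector and $\xi$ is independent and uniform on $[-H,H]$. As in~\cite{WWZ14}, we allow \emph{strong queries}: the answer to $x$ is $e^{\xi/2}u^Tx$, whose square is $f_A(x)$. This answer is linear in $x$, so the queries may be taken orthonormal. The next lemma is essentially the reduction used there.

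\begin{lemma}\label{lem:strong}
Given $\xi$ and the seed, the vector of $k$ answers has the law of $\sqrt{e^\xi B}\,\omega$, where $\omega$ is a uniform unit vector in $\R^k$ independent of $B$.
\end{lemma}

\begin{proof}
Given $u^Tx_1,\ldots,u^Tx_j$, the component of $u$ orthogonal to $x_1,\ldots,x_j$ is uniform on the sphere of squared radius $1-\sum_{i\le j}(u^Tx_i)^2$ in that subspace. This follows by induction, since under the conditioning $x_{j+1}$ is a fixed unit vector of the subspace. Thus the conditional law of each answer does not depend on the strategy, and we may use $x_j=e_j$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:exact}(a)]
The output is a function of the seed and the answers. Fix the seed and $\omega$, which are independent of $(\xi,B)$. The output is then a function $g(\eta)$ of $\eta=\xi+\log B$. Success means that $g(\eta)>0$ and
\[
B\in[(1-\eps)a,(1+\eps)a],\qquad\text{where } a=e^\eta/g(\eta).
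\]
If $f$ is the density of $B$, the joint density of $(\eta,B)$ at $(y,x)$ is at most $f(x)/(2H)$. Integrating first over $x$ gives
\[
\Pr[\text{success and }|\eta|\le H]\le1-p(n,k,\eps).
\]
Moreover $\eta\le H$ always, and $\Pr[\eta<-H]\le\E|\log B|/(2H)$. So the average failure probability is at least $p(n,k,\eps)-\E|\log B|/(2H)$. Let $H\to\infty$. \qed
\end{proof}

\section{Random orthogonal queries attain $p(n,k,\eps)$}\label{sec:qub}

Put $\mu=k/n$ and $\kappa=n/2$. For $0<x<1$ define
\[
V(x)=\frac k2\log\frac\mu x+\frac{n-k}2\log\frac{1-\mu}{1-x},
\qquad\text{so that}\qquad V'(x)=\frac{\kappa(x-\mu)}{x(1-x)}.
\]
The function $V$ is convex, vanishes at $\mu$, and tends to infinity at $0$ and $1$. The main result of this section says that rank one matrices have the heaviest tails.

\begin{theorem}\label{thm:tail}
Let $A$ be PSD with trace $1$, and let $x\in(0,1)$ satisfy $V(x)\ge3/2$. If $x>\mu$ then $\Pr[Q>x]\le\Pr[B>x]$. If $x<\mu$ then $\Pr[Q<x]\le\Pr[B<x]$.
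\end{theorem}

\begin{lemma}\label{lem:quantile}
Let $x\in(0,1)$. If $\Pr[B<x]\le1/100$, then $x<\mu$ and $V(x)\ge3/2$. If $\Pr[B>x]\le1/100$, then $x>\mu$ and $V(x)\ge3/2$.
\end{lemma}

Together they give Theorem~\ref{thm:exact}(b). By scaling we may assume $\trace(A)=1$, so that $0\le Q\le1$. The estimator fails when $Q<x_-$ or $Q>x_+$, where $x_\pm=(1\pm\eps)a_*$. Each of the corresponding tails of $B$ is at most $1/100$. By Lemma~\ref{lem:quantile}, Theorem~\ref{thm:tail} applies at $x_-$. It also applies at $x_+$ unless $x_+\ge1$, and in that case $\Pr[Q>x_+]=0$. Adding the two tails gives the bound $p(n,k,\eps)$.

We now prove the two statements. Replacing $P$ by $I-P$ replaces $(k,Q,B,x)$ by $(n-k,1-Q,1-B,1-x)$ and preserves the value of $V$. So each statement needs proof for one tail only.

By rotation invariance, let $A$ be diagonal with entries $\lambda_1\ge\cdots\ge\lambda_n\ge0$ summing to $1$. Then $Q=\sum_i\lambda_iP_{ii}$, and we may take $B=P_{11}$. Put $r=1/\lambda_1$ and
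\[
G(x)=\kappa\E[(Q-\mu)\one\{Q>x\}],\qquad G_B(x)=\kappa\E[(B-\mu)\one\{B>x\}].
\]
The density $f$ of $B$ satisfies $(x(1-x)f(x))'=-\kappa(x-\mu)f(x)$. Hence
\begin{equation}\label{eq:GB}
G_B(x)=x(1-x)f(x)=G_B(\mu)e^{-V(x)}.
\end{equation}

The next two lemmas use familiar tools from Stein's method: infinitesimal rotations as in~\cite{Mec08}, and comparison of Stein kernels as in~\cite{EV13,Sau19}.

\begin{lemma}\label{lem:stein}
For every nondecreasing $\phi\in C^1[0,1]$,
\[
\kappa\E[(Q-\mu)\phi(Q)]\le\lambda_1\E[Q(1-Q)\phi'(Q)].
\]
\end{lemma}

\begin{proof}
For $i<j$, conjugate $P$ by the rotation $\exp(t(e_ie_j^T-e_je_i^T))$. At $t=0$ the derivatives of $P_{ii}$, $P_{jj}$ and $P_{ij}$ are $2P_{ij}$, $-2P_{ij}$ and $P_{jj}-P_{ii}$. The law of $P$ does not change, so $\E[P_{ij}\phi(Q)]$ has derivative zero. That is,
\[
\E[(P_{ii}-P_{jj})\phi(Q)]=2(\lambda_i-\lambda_j)\E[P_{ij}^2\phi'(Q)].
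\]
Multiply by $(\lambda_i-\lambda_j)/2$ and sum. As $\sum_{i<j}(\lambda_i-\lambda_j)(P_{ii}-P_{jj})=nQ-k$, we get
\[
\kappa\E[(Q-\mu)\phi(Q)]=\E[J\phi'(Q)],\qquad J=\sum_{i<j}(\lambda_i-\lambda_j)^2P_{ij}^2 .
\]
Now $(\lambda_i-\lambda_j)^2\le\lambda_i^2+\lambda_j^2$, and $P^2=P$ gives $\sum_{j\ne i}P_{ij}^2=P_{ii}(1-P_{ii})$. By concavity of $x(1-x)$,
\[
J\le\sum_i\lambda_i^2P_{ii}(1-P_{ii})\le\lambda_1\sum_i\lambda_iP_{ii}(1-P_{ii})\le\lambda_1Q(1-Q).
\]
The lemma follows because $\phi'\ge0$. \qed
\end{proof}

\begin{lemma}\label{lem:upper}
For $\mu\le x<1$ we have $G(x)\le e^{-(r-1)V(x)}G_B(x)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $Q$. By Fubini's theorem and $\E Q=\mu$, the left side in Lemma~\ref{lem:stein} equals $\int_0^1\phi'(y)G(y)\,dy$. Since $\phi'$ is an arbitrary nonnegative continuous function, $rG(y)\,dy\le y(1-y)\,\nu(dy)$ as measures. The function $G$ is right continuous and of bounded variation, and on $(\mu,1)$
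\[
dG(y)=-\kappa(y-\mu)\,\nu(dy)\le-rV'(y)G(y)\,dy .
\]
So $e^{rV}G$ is nonincreasing on $[\mu,1)$, and $G(x)\le G(\mu)e^{-rV(x)}$. By convexity,
\[
G(\mu)=\kappa\E(Q-\mu)_+\le\kappa\sum_i\lambda_i\E(P_{ii}-\mu)_+=G_B(\mu).
\]
Now apply~\eqref{eq:GB}. \qed
\end{proof}

The bound $\Pr[Q>x]\le G(x)/(\kappa(x-\mu))$ is not tight even at rank one. The next lemma removes this loss.

\begin{lemma}\label{lem:lower}
Let $\beta=\frac{n-r}{r(n-1)}$. For $\mu<x<1$,
\[
\kappa(x-\mu)\big(\Pr[Q>x]-\Pr[B>x]\big)\le G(x)-\beta\,G_B(x).
\]
\end{lemma}

\begin{proof}
By symmetry and $\trace(P)=k$, we have $\E[P_{jj}-\mu\mid B]=-(B-\mu)/(n-1)$ for $j>1$. Therefore
\[
\E[Q-\mu\mid B]=\Big(\lambda_1-\frac{1-\lambda_1}{n-1}\Big)(B-\mu)=\beta(B-\mu).
\]
It follows that
\begin{align*}
G(x)-\kappa(x-\mu)\Pr[Q>x]&=\kappa\E(Q-x)_+\\
&\ge\kappa\E[(Q-x)\one\{B>x\}]\\
&=\beta\,G_B(x)-\kappa(x-\mu)\Pr[B>x].
\end{align*}
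Rearranging gives the claim. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tail}]
Let $x>\mu$. If $A=I/n$ then $Q=\mu$ and there is nothing to prove. Otherwise replace $A$ by $(A-\lambda_nI)/(1-n\lambda_n)$. This multiplies $Q-\mu$ by a factor of at least $1$, so it cannot decrease $\Pr[Q>x]$. We may thus assume $\lambda_n=0$, and then $1\le r\le n-1$.

By Lemmas~\ref{lem:upper} and~\ref{lem:lower} and $V(x)\ge3/2$, it suffices to show that
\[
\log\frac1\beta=\log r-\log\Big(1-\frac{r-1}{n-1}\Big)\le\frac32(r-1).
\]
For $r=1$ both sides vanish. For $r\ge2$, use $n-1\ge r$ to bound the left side by $2\log r\le(2\log2)(r-1)$. For $r=1+y$ with $0<y<1$ we have $n\ge3$, and the left side is at most
\[
\log(1+y)-\log\Big(1-\frac y2\Big)\le\Big(y-\frac{y^2}4\Big)+\Big(\frac y2+\frac{y^2}4\Big)=\frac32y .
\]
This covers all cases. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:quantile}]
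For $w>0$ define $D(w)\in(0,\mu)$ by $V(\mu-D(w))=w$. We must show that $\Pr[B<\mu-D(3/2)]>1/100$. Since $V$ is convex, $D$ is concave and $1/D$ is convex. By~\eqref{eq:GB}, the substitution $w=V(x)$, and Jensen's inequality,
\begin{equation}\label{eq:mills}
\Pr[B<\mu-D(3/2)]=\frac{G_B(\mu)}\kappa\int_{3/2}^\infty\frac{e^{-w}}{D(w)}\,dw\ge\frac{G_B(\mu)}\kappa\cdot\frac{e^{-3/2}}{D(5/2)} .
\end{equation}

Let $\sigma^2=\mu(1-\mu)/\kappa$. In Stirling's formula $\Gamma(t)=\sqrt{2\pi}\,t^{t-1/2}e^{-t+\theta(t)}$, the remainder $\theta$ is positive and decreasing, and $e^{-2\theta(1/2)}=2/e$. Hence
\[
\frac{G_B(\mu)}\kappa=\frac{\mu(1-\mu)f(\mu)}{\kappa}
=\frac\sigma{\sqrt{2\pi}}\,e^{\theta(\frac n2)-\theta(\frac k2)-\theta(\frac{n-k}2)}\ge\frac{2\sigma}{e\sqrt{2\pi}} .
\]

Next, $\sigma/(1-\mu)=\sqrt{2\mu/(n-k)}\le\sqrt2$. So for $0<D<\mu$ and $y=\sqrt2D/\sigma$,
\[
V(\mu-D)=\int_0^D\frac{\kappa t\,dt}{(\mu-t)(1-\mu+t)}
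\ge\frac1{\sigma^2}\int_0^D\frac{t\,dt}{1+\sqrt2\,t/\sigma}=\frac{y-\log(1+y)}2 .
\]
As $8-\log9>5$, this gives $D(5/2)\le4\sqrt2\,\sigma$. The right side of~\eqref{eq:mills} is therefore at least $e^{-5/2}/(4\sqrt\pi)>0.011$. \qed
\end{proof}

This completes the proof of Theorem~\ref{thm:exact}.

\begin{proof}[of Corollary~\ref{cor:asym}]
Let $k_*=(1/n+\eps^2/(2z^2))^{-1}$. Take any sequence of pairs $(n,\eps)$ with $\eps\to0$. Passing to a subsequence, assume that $k_*/n$ converges and that $n$ is constant or tends to infinity. If $n$ is constant, then $p(n,k,\eps)\to1$ for each $k<n$, so eventually $\Nq=n\sim k_*$.

Otherwise $k_*\to\infty$. When $k$ and $n-k$ tend to infinity, the central limit theorem for the Beta distribution shows that $\log(B/\mu)/s_k$ tends in law to $N(0,1)$, where $s_k^2=2(1/k-1/n)$. The distribution functions converge uniformly, so
\[
p(n,k,\eps)=2\Phi(-\eps/s_k)+o(1).
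\]
Note that $\eps/s_{k_*}=z$. For small fixed $\gamma>0$, taking $k=\lfloor(1-\gamma)k_*\rfloor$ gives $p>\delta$ eventually, so $\Nq>k$ by Theorem~\ref{thm:exact}(a). If $\lim k_*/n<1$, taking $k=\lceil(1+\gamma)k_*\rceil$ gives $p<\delta$ eventually, so $\Nq\le k$. If $\lim k_*/n=1$, use $\Nq\le n$. \qed
\end{proof}

\section{$O(\sqrt L/\eps+L/\log L)$ matrix-vector queries suffice}\label{sec:mub}

We use the Nystr\"om++ estimator of Persson, Cortinovis and Kressner~\cite{PCK22}; only the analysis is new. Query $4b$ independent Gaussian vectors $g_1,\ldots,g_{3b},y_1,\ldots,y_b$. With $\Omega_j=[g_1,\ldots,g_j]$, let
\[
\widehat A_j=A\Omega_j(\Omega_j^TA\Omega_j)^\dagger(A\Omega_j)^T,\qquad\Delta_j=A-\widehat A_j .
\]
The output, which can be computed from the answers, is
\[
h(A)=\trace(\widehat A_{3b})+\frac1b\sum_{i=1}^by_i^T\Delta_{3b}\,y_i .
\]

\begin{lemma}\label{lem:nys}
There is an absolute constant $b_0$ such that the following holds for $b_0\le b\le n/2$. If $A$ is PSD with trace $1$, then with probability at least $1-b^{-b/17}$,
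\[
\|\Delta_{3b}\|\le b^{-3/4}\qquad\text{and}\qquad\|\Delta_{3b}\|_F\le4b^{-1/2}.
\]
\end{lemma}

The lemma gives the upper bound in Theorem~\ref{thm:mv}. Take $b=\lceil C(\sqrt L/\eps+L/\log L)\rceil$ for a large constant $C$. If $n\le4b$, compute the trace exactly with $n$ queries. Otherwise use $h$, and assume by scaling that $\trace(A)=1$.

Since $\log\log L\le\frac12\log L$, we have $b\log b\ge CL/2$. So the event of Lemma~\ref{lem:nys} has probability at least $1-\delta/2$. Condition on $g_1,\ldots,g_{3b}$ in this event. Apply Proposition~\ref{prop:lm} with $t=2L$ to the block diagonal matrix made of $b$ copies of $\Delta_{3b}/b$. Except with probability $2\delta^2\le\delta/2$,
\[
|h(A)-1|\le\frac{8\sqrt{2L}}b+\frac{4L}{b^{7/4}}\le\frac{16\sqrt L}b\le\eps .
\]
Here we used $b^{3/4}\ge\sqrt L$, which holds for large $C$.

\begin{proof}[of Lemma~\ref{lem:nys}]
Let $\Pi_j$ be the projection onto the range of $A^{1/2}\Omega_j$. Then $\Delta_j=A^{1/2}(I-\Pi_j)A^{1/2}$. So $A\succeq\Delta_1\succeq\Delta_2\succeq\cdots\succeq0$, and the trace and both norms of $\Delta_j$ are nonincreasing in $j$.

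The first $2b$ vectors control the operator norm. Apply Proposition~\ref{prop:hmt} to $M=A^{1/2}$ with $t=b^{1/16}$ and $u=\sqrt{2b\log b}$. For large $b$, except with probability $C_0b^{-b/16}+b^{-b}$,
\begin{equation}\label{eq:op}
\|\Delta_{2b}\|=\|(I-\Pi_{2b})A^{1/2}\|^2\le C_0^2\,b^{-7/8}\big(1+\sqrt{2\log b}\big)^2\le b^{-3/4}.
\end{equation}

The next $b$ vectors control the Frobenius norm. We follow the decrease of the trace, as is done for randomly pivoted Cholesky in~\cite{CETW22}. Write $g=g_{j+1}$. The range of $\Pi_{j+1}$ is obtained by adjoining the vector $(I-\Pi_j)A^{1/2}g$. So if $\Delta_j\ne0$, then almost surely
\begin{equation}\label{eq:drop}
\trace(\Delta_j)-\trace(\Delta_{j+1})=\frac{g^T\Delta_j^2g}{g^T\Delta_jg}.
\end{equation}
Call a step $j\in\{2b,\ldots,3b-1\}$ \emph{active} if $\|\Delta_j\|\le b^{-3/4}$ and $\|\Delta_j\|_F>4b^{-1/2}$. Call it \emph{bad} if it is active and the decrease~\eqref{eq:drop} is at most $4/b$.

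At an active step, $\|\Delta_j^2\|_F\le b^{-3/4}\|\Delta_j\|_F$ and $\|\Delta_j\|_F^2\le\|\Delta_j\|\trace(\Delta_j)\le b^{-3/4}$. Apply Proposition~\ref{prop:lm} twice with $t=\sqrt b$. Given $g_1,\ldots,g_j$, except with probability $2e^{-\sqrt b}$, we have for large $b$
\begin{align*}
g^T\Delta_j^2g&\ge\|\Delta_j\|_F^2-2b^{-1/2}\|\Delta_j\|_F\ge\tfrac12\|\Delta_j\|_F^2>8/b,\\
g^T\Delta_jg&\le1+2b^{-1/8}+2b^{-1/4}\le2 .
\end{align*}
Thus each step is bad with conditional probability at most $2e^{-\sqrt b}$.

Suppose that~\eqref{eq:op} holds and $\|\Delta_{3b}\|_F>4b^{-1/2}$. Then all $b$ steps are active. The trace can decrease by at most $1$ in total, so at least $b/2$ steps are bad. By a union bound over sets of steps, this has probability at most $2^b(2e^{-\sqrt b})^{b/2}\le b^{-b}$ for large $b$. Finally, $C_0b^{-b/16}+2b^{-b}\le b^{-b/17}$ for large $b$. \qed
\end{proof}

\section{Adaptive matrix-vector estimators can do no better}\label{sec:mlb}

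\begin{theorem}\label{thm:mlb}
Let $\eps\le1/2$, $\delta\le1/100$ and $2\le k\le n/2$. If there is an $(\eps,\delta)$-estimator with $k$ matrix-vector queries, then $L=O(\eps^2k^2)$ and $L=O(k\log k)$.
\end{theorem}

This gives the lower bound in Theorem~\ref{thm:mv}. Take $k=\max\{2,\Nm\}\le2\Nm$. Either $k>n/2$, or both $k=\Omega(\sqrt L/\eps)$ and $k=\Omega(L/\log L)$.

Our hard matrices are shifted Gaussian matrices, with or without a rank one spike, as in the nonadaptive bound of~\cite{JPWZ21}. Lemma~\ref{lem:shift} is what handles adaptive real queries and the full range of $\eps$.

Let $m=2k$. Padding matrices with zeros, we obtain an $(\eps,\delta)$-estimator $h$ in dimension $m$. Run it on
\[
A=5\sqrt m\,I+W,
\]
and use the notation of Section~\ref{sec:cond}. Let $\mathcal G$ be the event that $\|W\|\le5\sqrt m$ and $h$ does not fail on $A$. If $\|W\|\le5\sqrt m$, then $A$ is PSD, $\trace(A)\le10m^{3/2}$ and $\|W\|_F\le5m$. By~\eqref{eq:goe}, $\Pr[\mathcal G]\ge0.98$.

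\begin{lemma}\label{lem:hide}
For every fixed PSD matrix $M$,
\[
\delta\ge\E\big[\Lambda(M'')\,\one_{\mathcal G}\,\one\{\trace(M')>40\eps m^{3/2}\}\big].
\]
\end{lemma}

\begin{proof}
For a fixed seed, let $\mathcal F$ be the set of PSD matrices on which $h$ fails. Suppose that both indicators equal $1$. Then $A+M'$ is PSD, and $(1-\eps)\trace(M')>20\eps m^{3/2}\ge2\eps\trace(A)$. Hence
\[
h(A+M')=h(A)\le(1+\eps)\trace(A)<(1-\eps)\trace(A+M'),
\]
so $A+M'\in\mathcal F$. Apply Lemma~\ref{lem:shift} and average over the seed. The average of $\Pr[A+M\in\mathcal F]$ is at most $\delta$, since $A+M$ is independent of the seed. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:mlb}]
First take $M=sI$ with $s=50\eps m^{3/2}/k$. Since $R$ has rank $k$, we have $\trace(M')=50\eps m^{3/2}$. If $x_1,\ldots,x_k$ are the queries, then
\[
\Lambda(M'')=\exp\Big(s\sum_{j=1}^kx_j^TWx_j-10^4\eps^2k^2\Big).
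\]
By Lemma~\ref{lem:cond}, each $x_j^TWx_j$ is $N(0,1)$ given the earlier answers. So the sum is $N(0,k)$, and it is nonnegative with probability $1/2$. Lemma~\ref{lem:hide} gives $\delta\ge0.48\exp(-10^4\eps^2k^2)$. As $L\ge\log100$, it follows that $L\le2\cdot10^4\eps^2k^2$.

Next take $M=t\,uu^T$, where $u$ is a unit vector and $t=50m^{3/2}$. Put $\gamma=1/(10mt)$, and suppose that $\|(I-R)u\|\le\gamma$. Then $\trace(M')\ge t(1-\gamma^2)>40\eps m^{3/2}$ and
\[
\|M''\|_F^2=t^2(1-\|Ru\|^4)\le2t^2\gamma^2=\frac1{50m^2}.
\]
On $\mathcal G$, Cauchy--Schwarz now gives $\Lambda(M'')\ge\exp(-\frac5{\sqrt{50}}-\frac1{100})\ge e^{-1}$.

Average Lemma~\ref{lem:hide} over a uniform $u$. The projection $R$ and the event $\mathcal G$ come from the run on $A$, so they do not depend on $u$. Given them, $\|(I-R)u\|^2\sim\mathrm{Beta}(\frac k2,\frac k2)$. For $k\ge2$, the ratio of this density to the $\mathrm{Beta}(\frac k2,1)$ density is nonincreasing. Hence $\|(I-R)u\|^2\le\gamma^2$ with probability at least $\gamma^k$. We conclude that
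\[
\delta\ge0.98\,e^{-1}\big(500(2k)^{5/2}\big)^{-k},
\]
and so $L=O(k\log k)$. \qed
\end{proof}

\end{document}
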